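\documentclass{article}
\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\scru}{\mathscr{U}}
\newcommand{\scrv}{\mathscr{V}}
\newcommand{\scrw}{\mathscr{W}}
\newcommand{\pionex}{\pi_{1}(X,x_0)}
\newcommand{\shape}{\check{\pi}_{1}(X,x_0)}
\newcommand{\spx}{\pi^{Sp}(X,x_0)}
\newcommand{\spu}{\pi^{Sp}(\mathscr{U},x_0)}
\newcommand{\tspv}{\Pi^{Sp}(\mathscr{V},x_0)}
\newcommand{\nv}{|N(\mathscr{V})|}
\newcommand{\pv}{p_{\mathscr{V}}}
\newcommand{\pvs}{p_{\mathscr{V}\ast}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Spanier groups and the first shape group:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brazas and Fabel proved that the Spanier group of a locally path connected,
paracompact Hausdorff space $X$ is the kernel of the homomorphism $\Psi_X$
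from the fundamental group to the first shape group. We give a short,
self-contained proof in which a null-homotopy in a nerve is replaced by a
square array of points of $X$.
\end{abstract}

\section{Introduction}

When a space $X$ has essential loops at every scale, one can try to tell its
loops apart by mapping them into nerves of open covers. These maps combine to
give a homomorphism $\Psi_X:\pionex\to\shape$ to the first shape group, and
$\ker\Psi_X$ consists of the classes that no nerve detects. One would like to
recognize such classes within $X$ itself.

The natural candidate is the Spanier group $\spx$ \cite{FRVZ,Spanier}, whose
elements can be factored, for every open cover, into conjugates of loops
lying in members of that cover. Fischer and Zastrow \cite[Prop.~4.8]{FZ}
showed that it always lies in $\ker\Psi_X$. We give a new proof (Theorem
\ref{main}) of the following result of Brazas and Fabel
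\cite[Theorem 6.1]{BF}.

\medskip
\textit{The equality $\ker\Psi_X=\spx$ holds for every locally path
connected, paracompact Hausdorff space $X$.}
\medskip

The difficulty is to turn a null-homotopy in a nerve into a factorization in
$X$. Brazas and Fabel take a simplicial approximation of the null-homotopy
and extend the given loop over the $1$-skeleton of a triangulated disk. They
split the boundary of each triangle into six factors and then assemble the
triangles by a lemma on planar graphs. Corson \cite{Corson} found a shorter
proof for metrizable spaces, using subgroups that are open in the loop space.
The briefest account in full generality that we know of is that of Conner and
Pave\v{s}i\'c \cite[Lemma 3.3, Theorem 3.5]{CP}. They map the $1$-skeleton of
the nerve into $X$ and pass to a homomorphism on the fundamental group of the
nerve. This requires checking the relation given by each triangle, for which
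they refer to the proof of a theorem of Cannon and Conner
\cite[Theorem 7.3(2)]{CC}, and identifying the composite of that homomorphism
with the canonical one. Aceti and Brazas \cite{AB} extend the theorem to
higher homotopy groups by simplicial approximation and extension over
skeleta, along a sequence of barycentric refinements. In dimension one they
use the planar graph lemma of \cite{BF}.

In \cite{AB,BF,CP}, members of the cover are attached to the \emph{vertices}
of triangles, so the boundary of a triangle is spread over several members.
We attach members of the cover to the \emph{squares} of a grid, and points of
$X$ to its vertices. The four corners of a square then lie in a single
member, and the relation given by that square is immediate. As a result we
need no simplicial approximation, no map of a $1$-skeleton into $X$, no
factorization of triangles, and no presentation of the fundamental group of a
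graph or a nerve. The equality $\ker\Psi_X=\spx$ is deduced from the Lebesgue
number lemma, the contractibility of open stars, and two textbook properties
of paracompact spaces.

The ingredients have well-known sources. Comparing successive rows of a grid
is the device used to prove the van Kampen theorem \cite{Crowell}, and it is
applied to homotopies in $X$ in \cite[Section 4]{BF}. Trading sets with a
common point for points in a common set is the idea behind Dowker's theorem
\cite{Dowker}, and chains of nearby points take the place of paths in
\cite{BP,BDLM}. Loops lying in two members of a cover appear in \cite{CC}.
The thick Spanier group, and the way covers are refined in the proof of
Theorem \ref{main}, are taken from \cite{BF}. Our contribution is the direct
proof of Theorem \ref{kernel}, which replaces the difficult step of the
arguments above.

Section 2 fixes notation. In Section 3 we assign a group element to each pair
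of nearby points, and in Section 4 we multiply these elements along the rows
of a grid. Section 5 completes the proof of the main theorem. Section 6,
which that proof does not use, recovers the short exact sequence that Brazas
and Fabel associate with a single cover.

\section{Preliminaries and Definitions}

As in \cite{BF}, $X$ always denotes a path connected space with a basepoint
$x_0$.

\subsection{Paths and covers}

We write $\alpha\ast\beta$ for a concatenation of paths, $\overline{\alpha}$
for the reverse of $\alpha$, and $[\alpha]$ for its homotopy class rel.\
endpoints. Covers consist of non-empty sets. Given an open cover $\scru$, a
path is \textit{$\scru$-small} if its image lies in a member of $\scru$.

If $X$ is paracompact Hausdorff, every open cover $\scru$ of $X$ has the
following two properties.
\begin{enumerate}
\item[(P1)] There is a locally finite partition of unity
$\{\phi_U\}_{U\in\scru}$ with $\phi_U$ supported in $U$
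\cite[Theorem 41.7]{Munkres}.
\item[(P2)] There is an open \textit{barycentric refinement} of $\scru$, that
is, an open cover $\scrw$ such that, for each $x\in X$, the union of the
members of $\scrw$ containing $x$ lies in a member of $\scru$
\cite[5.1.12]{Eng}.
\end{enumerate}

\subsection{Nerves and the first shape group}

The \textit{nerve} $N(\scrv)$ of an open cover $\scrv$ is the simplicial
complex whose simplices are the finite non-empty subfamilies of $\scrv$ having
a common point. The \textit{open star} $St(V)$ of a vertex $V\in\scrv$ is the
set of points of the realization $\nv$ with positive $V$-coordinate. The open
stars are contractible and form an open cover of $\nv$.

Let $\Lambda$ be the set of pairs $(\scrv,V_0)$, where $\scrv$ is an open
cover and $V_0\in\scrv$, for which $\scrv$ has a partition of unity as in
(P1) with $\phi_{V_0}(x_0)=1$. Using the functions $\phi_V$ as barycentric
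coordinates gives a \textit{canonical map}, meaning a map $\pv:X\to\nv$ with
$\pv(x_0)=V_0$ and $\pv^{-1}(St(V))\subseteq V$ for all $V\in\scrv$. The
induced homomorphism $\pvs$ is the same for all canonical maps. The
\textit{first shape group} $\shape$ is the inverse limit of the groups
$\pi_1(\nv,V_0)$ over $\Lambda$, directed by refinement, and $\Psi_X$ is the
natural homomorphism with coordinates $\pvs$; see \cite{MS}. In particular,
\begin{equation}\label{shapekernel}
\ker\Psi_X=\bigcap_{(\scrv,V_0)\in\Lambda}\ker\pvs .
\end{equation}

For a point $y\in\nv$, put
\[
C(y)=\bigcap\{V\in\scrv \mid y\in St(V)\}\subseteq X.
\]
The sets being intersected are the vertices of the smallest simplex
containing $y$. Hence, for $y\in\nv$, $V\in\scrv$ and $x\in X$,
\begin{equation}\label{carrier}
C(y)\neq\emptyset,\qquad
C(y)\subseteq V\ \text{ if }y\in St(V),\qquad
x\in C(\pv(x)).
\end{equation}
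The first statement is the definition of the nerve, and the last is the
condition $\pv^{-1}(St(V))\subseteq V$.

\section{Thick Spanier groups and pairs of points}

\begin{definition}[\cite{FRVZ,Spanier}]
For an open cover $\scru$, let $\spu\leq\pionex$ be generated by the classes
$[\alpha\ast\gamma\ast\overline{\alpha}]$, where $\alpha$ is a path starting
at $x_0$ and $\gamma$ is a $\scru$-small loop at $\alpha(1)$. The
\textit{Spanier group} $\spx$ is the intersection of the groups $\spu$ over
all open covers $\scru$.
\end{definition}

\begin{definition}[\cite{BF}]
For an open cover $\scrv$, the \textit{thick Spanier group}
$\tspv\leq\pionex$ is generated by the classes
$[\alpha\ast\gamma_1\ast\gamma_2\ast\overline{\alpha}]$, where $\alpha$ is a
path starting at $x_0$ and $\gamma_1,\gamma_2$ are $\scrv$-small paths whose
concatenation is a loop at $\alpha(1)$.
\end{definition}

Conjugating a generator only changes $\alpha$, so these subgroups are normal.

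\begin{lemma}\label{pairs}
Let $\scrv$ be an open cover of $X$ by path connected sets and let
$G=\pionex/\tspv$. To each pair of points $x,y$ in a common member of $\scrv$
one can assign an element $g(x,y)\in G$ so that:
\begin{enumerate}
\item[(a)] $g(x,y)g(y,z)=g(x,z)$ whenever $x,y,z$ lie in a common member of
$\scrv$. In particular, $g(x,x)=1$.
\item[(b)] If $\beta$ is a loop at $x_0$ and $0=t_0<\dots<t_n=1$ divides
$\beta$ into $\scrv$-small paths, then the image of $[\beta]$ in $G$ is
\[
g(\beta(t_0),\beta(t_1))\cdots g(\beta(t_{n-1}),\beta(t_n)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x\in X$ choose a path $\sigma_x$ from $x_0$ to $x$, with
$\sigma_{x_0}$ constant. For a path $\gamma$ from $x$ to $y$, let $w(\gamma)$
be the image of $[\sigma_x\ast\gamma\ast\overline{\sigma_y}]$ in $G$. Then
$w$ takes concatenations to products. If $\gamma$ and $\delta$ are both
$\scrv$-small paths from $x$ to $y$, then $w(\gamma)w(\delta)^{-1}$ is the
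image of $[\sigma_x\ast\gamma\ast\overline{\delta}\ast\overline{\sigma_x}]$,
a generator of $\tspv$. Thus $w(\gamma)=w(\delta)$.

We may therefore define $g(x,y)=w(\gamma)$, where $\gamma$ is any
$\scrv$-small path from $x$ to $y$. There is such a path because the members
of $\scrv$ are path connected. For (a), concatenate paths from $x$ to $y$ and
from $y$ to $z$ inside the common member. For (b), note that the image of
$[\beta]$ is $w(\beta)$, the product of the values of $w$ on the $n$ pieces
of $\beta$.
\end{proof}

\section{The inclusion $\ker\pvs\subseteq\tspv$}

\begin{theorem}\label{kernel}
If $(\scrv,V_0)\in\Lambda$ and the members of $\scrv$ are path connected,
then $\ker\pvs\subseteq\tspv$.
\end{theorem}

\begin{proof}
Let $[\beta]\in\ker\pvs$. There is a map $H:[0,1]^2\to\nv$ with
$H(s,0)=\pv(\beta(s))$ which sends the other three sides of the square to
$\pv(x_0)$. By the Lebesgue number lemma, there is an $n$ such that $H$ maps
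each square
\[
Q_{i,j}=\left[\tfrac{i-1}{n},\tfrac{i}{n}\right]\times
\left[\tfrac{j-1}{n},\tfrac{j}{n}\right],\qquad 1\leq i,j\leq n,
\]
into the open star of some $V_{i,j}\in\scrv$. Using \eqref{carrier}, choose
points
\[
z_{i,j}\in C\left(H\left(\tfrac{i}{n},\tfrac{j}{n}\right)\right),
\qquad 0\leq i,j\leq n,
\]
taking $z_{i,0}=\beta(i/n)$ on the bottom side and $z_{i,j}=x_0$ on the other
three sides. Again by \eqref{carrier}, the four points chosen at the corners
of $Q_{i,j}$ all lie in $V_{i,j}$.

With $G$ and $g$ as in Lemma \ref{pairs}, label the horizontal edges of the
grid by $a_{i,j}=g(z_{i-1,j},z_{i,j})$ and the vertical edges by
$b_{i,j}=g(z_{i,j-1},z_{i,j})$:
\[
\xymatrix@C=4em@R=2.5em{
z_{i-1,j}\ar[r]^{a_{i,j}} & z_{i,j}\\
z_{i-1,j-1}\ar[u]^{b_{i-1,j}}\ar[r]_{a_{i,j-1}} & z_{i,j-1}\ar[u]_{b_{i,j}}
}
\]
By Lemma \ref{pairs}(a), both $a_{i,j-1}b_{i,j}$ and $b_{i-1,j}a_{i,j}$ equal
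$g(z_{i-1,j-1},z_{i,j})$. Hence
\[
a_{i,j-1}=b_{i-1,j}\,a_{i,j}\,b_{i,j}^{-1}.
\]
Let $r_j=a_{1,j}a_{2,j}\cdots a_{n,j}$ be the product along row $j$.
Multiplying the last equation over $i=1,\dots,n$ gives
$r_{j-1}=b_{0,j}\,r_j\,b_{n,j}^{-1}=r_j$, since
$b_{0,j}=b_{n,j}=g(x_0,x_0)=1$. Every point of the top row is $x_0$, so
$r_0=r_n=1$.

Finally, for $\frac{i-1}{n}\leq s\leq\frac{i}{n}$ we have
$\beta(s)\in C(H(s,0))\subseteq V_{i,1}$ by \eqref{carrier}. By Lemma
\ref{pairs}(b), the image of $[\beta]$ in $G$ is $r_0=1$. That is,
$[\beta]\in\tspv$.
\end{proof}

\section{The characterization of $\ker\Psi_X$}

\begin{theorem}[Brazas--Fabel]\label{main}
Let $X$ be locally path connected, paracompact and Hausdorff. Then
$\ker\Psi_X=\spx$, and the resulting exact sequence
\[
\xymatrix{1\ar[r] & \spx\ar[r] & \pionex\ar[r]^-{\Psi_X} & \shape}
\]
is natural with respect to based maps.
\end{theorem}

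\begin{proof}
Let $f:(X,x_0)\to(Y,y_0)$ be a map and $\scrw$ an open cover of $Y$. Then
$f_\ast$ sends the generators of $\pi^{Sp}(f^{-1}\scrw,x_0)$ to generators of
$\pi^{Sp}(\scrw,y_0)$. Hence $f_\ast(\spx)\subseteq\pi^{Sp}(Y,y_0)$. As
$\Psi_X$ is natural, so is the sequence. Now take $f=\pv$ with
$(\scrv,V_0)\in\Lambda$. The Spanier group of $\nv$ is trivial because open
stars are contractible, so $\spx\subseteq\ker\pvs$. By \eqref{shapekernel},
$\spx\subseteq\ker\Psi_X$.

Conversely, let $\scru$ be an open cover of $X$ and let $\scrw$ be a
barycentric refinement as in (P2). For each $x\in X$ choose a path connected
open neighborhood $V_x$ contained in a member of $\scrw$, with
$x_0\notin V_x$ if $x\neq x_0$. Put $\scrv=\{V_x\mid x\in X\}$ and
$V_0=V_{x_0}$. No member of $\scrv$ other than $V_0$ contains $x_0$, so (P1)
gives $(\scrv,V_0)\in\Lambda$.

In a generator $[\alpha\ast\gamma_1\ast\gamma_2\ast\overline{\alpha}]$ of
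$\tspv$, each $\gamma_k$ lies in a member of $\scrw$ containing $\alpha(1)$,
so the loop $\gamma_1\ast\gamma_2$ is $\scru$-small. Together with
\eqref{shapekernel} and Theorem \ref{kernel}, this gives
\[
\ker\Psi_X\subseteq\ker\pvs\subseteq\tspv\subseteq\spu .
\]
Intersecting over all $\scru$, we obtain $\ker\Psi_X\subseteq\spx$.
\end{proof}

\section{The short exact sequence of a cover}

Brazas and Fabel deduce Theorem \ref{main} from the following statement
\cite[Section 5]{BF}. Theorem \ref{kernel} is its hardest part, and the other
two parts follow from a single formula.

\begin{theorem}[Brazas--Fabel]\label{ses}
If $(\scrv,V_0)\in\Lambda$ and the members of $\scrv$ are path connected,
then the following sequence is exact:
\[
\xymatrix{1\ar[r] & \tspv\ar[r] & \pionex\ar[r]^-{\pvs} &
\pi_1(\nv,V_0)\ar[r] & 1.}
\]
\end{theorem}

\begin{proof}
For points $u,v$ of one closed simplex of $\nv$, let $\langle u,v\rangle$ be
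the homotopy class of the linear path from $u$ to $v$. Suppose
$x\in W\cap W'$, where $W,W'\in\scrv$ may be equal. Every vertex of the
smallest simplex containing $\pv(x)$ is a set containing $x$, so $\pv(x)$,
$W$ and $W'$ lie in one closed simplex. Therefore
\[
\langle W,\pv(x)\rangle\langle\pv(x),W'\rangle=\langle W,W'\rangle .
\]
It also follows that $\pv$ maps $W$ into the union of the closed simplices
having $W$ as a vertex. This union is a cone, hence simply connected, so a
path $\gamma$ in $W$ from $x$ to $y$ satisfies
$[\pv\circ\gamma]=\langle\pv(x),W\rangle\langle W,\pv(y)\rangle$.
Consequently, if $\gamma=\gamma_1\ast\dots\ast\gamma_m$ runs from $x$ to $y$
and $\gamma_k$ lies in $W_k\in\scrv$, then
\begin{equation}\label{edges}
[\pv\circ\gamma]=\langle\pv(x),W_1\rangle\langle W_1,W_2\rangle\cdots
\langle W_{m-1},W_m\rangle\langle W_m,\pv(y)\rangle .
\end{equation}

When $m=2$ and $x=y$, the right side is represented by a loop in one closed
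simplex and is trivial. Thus $\pvs$ kills the generators of $\tspv$, and
Theorem \ref{kernel} gives $\ker\pvs=\tspv$.

Every element of $\pi_1(\nv,V_0)$ is represented by an edge loop
\cite[Section 3.6]{Spanier}, so it has the form
$\langle W_1,W_2\rangle\cdots\langle W_{m-1},W_m\rangle$ with $W_1=W_m=V_0$.
Choose $x_k\in W_k\cap W_{k+1}$ for $1\leq k<m$, put $x_m=x_0$, and let
$\gamma_k$ be a path in $W_k$ from $x_{k-1}$ to $x_k$. Since $\pv(x_0)=V_0$,
formula \eqref{edges} shows that $\pvs$ sends
$[\gamma_1\ast\dots\ast\gamma_m]$ to the given element. Hence $\pvs$ is
surjective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J.K. Aceti, J. Brazas, \textit{Elements of higher homotopy
groups undetectable by polyhedral approximation}, Pacific J. Math. 322
(2023), 221--242. arXiv:2208.06645.

\bibitem{BP} V. Berestovskii, C. Plaut, \textit{Uniform universal covers of
uniform spaces}, Topology Appl. 154 (2007), 1748--1777.

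\bibitem{BF} J. Brazas, P. Fabel, \textit{Thick Spanier groups and the first
shape group}, Rocky Mountain J. Math. 44 (2014), 1415--1444.
arXiv:1207.1310.

\bibitem{BDLM} N. Brodskiy, J. Dydak, B. LaBuz, A. Mitra, \textit{Rips
complexes and covers in the uniform category}, arXiv:0706.3937.

\bibitem{CC} J.W. Cannon, G.R. Conner, \textit{On the fundamental groups of
one-dimensional spaces}, Topology Appl. 153 (2006), 2648--2672.

\bibitem{CP} G.R. Conner, P. Pave\v{s}i\'c, \textit{General theory of lifting
spaces}, arXiv:2008.11267.

\bibitem{Corson} S.M. Corson, \textit{On definable subgroups of the
fundamental group}, arXiv:1610.00145.

\bibitem{Crowell} R.H. Crowell, \textit{On the van Kampen theorem}, Pacific
J. Math. 9 (1959), 43--50.

\bibitem{Dowker} C.H. Dowker, \textit{Homology groups of relations}, Ann. of
Math. 56 (1952), 84--95.

\bibitem{Eng} R. Engelking, \textit{General Topology}, Heldermann, Berlin,
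1989.

\bibitem{FRVZ} H. Fischer, D. Repov\v{s}, \v{Z}. Virk, A. Zastrow, \textit{On
semilocally simply connected spaces}, Topology Appl. 158 (2011), 397--408.

\bibitem{FZ} H. Fischer, A. Zastrow, \textit{Generalized universal covering
spaces and the shape group}, Fund. Math. 197 (2007), 167--196.

\bibitem{MS} S. Marde\v{s}i\'c, J. Segal, \textit{Shape Theory},
North-Holland, Amsterdam, 1982.

\bibitem{Munkres} J.R. Munkres, \textit{Topology}, 2nd ed., Prentice Hall,
2000.

\bibitem{Spanier} E.H. Spanier, \textit{Algebraic Topology}, McGraw-Hill, New
York, 1966.

\end{thebibliography}

\end{document}
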